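# First-Order Selective Nuclear Spin Control for a Spin-1/2 Quantum Register Using Only Microwave Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum network nodes based on group-IV color centers need gates that address one nuclear spin among many. Because the electron has spin 1/2, standard microwave decoupling gates separate nuclei only at second order in the hyperfine coupling. Here we show that this limitation comes from the pulse timing and can be removed without radio-frequency driving. We construct explicit $\pi$-pulse sequences that address a single nuclear line, entangle the target maximally, and obey a nonperturbative crosstalk bound for every other nucleus. At high field their duration is bounded independently of the field and grows only polylogarithmically with the inverse crosstalk. The pulse number is optimal up to a factor of about four, and the worst-case duration up to logarithmic factors. For a recently characterized germanium-vacancy (GeV) register, a 13-pulse sequence of 72 µs replaces a 1.8 ms gate. The construction also gives a repeatable readout of distant nuclei. All results are theoretical and assume ideal pulses.

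## I. Introduction

Nuclear spins around a color center supply the memory qubits of a network node, provided that each can be addressed separately. The usual tool is an equally spaced dynamical decoupling (DD) train, which is resonant with the average of the two electron-state-dependent nuclear frequencies [1]. For an electron spin 1/2, the first-order hyperfine shift cancels in this average [2,3]. Gundlapalli *et al.* [4] resolved the individual frequencies around a GeV center by correlation spectroscopy (CS). Their gate on a distant $^{13}$C spin was nevertheless an XY8 train. It lasted about 1.8 ms and lost much of its contrast to electron decoherence.

First-order selectivity is available with additional radio-frequency (RF) driving. Beukers *et al.* [3] demonstrated this, and also tried less symmetric pulse timings in their RF gate. Microwave-only control is known to be universal [5], and unequal spacings and smooth envelopes have improved selectivity at nitrogen-vacancy centers [6,7]. Recent work provides numerically optimized few-pulse gates [8], as well as optimized gates and speed limits for one strongly coupled nucleus at a group-IV center [9]. To our knowledge, none of these gives a microwave-only gate with guaranteed first-order selectivity in a spin-1/2 register.

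In this work we construct such a gate, so that the lines resolved by CS become addresses for control. We prove that it is nearly optimal and that equally spaced trains cannot match it. We do not claim to exceed the measured readout fidelities of Ref. [4]. Our improvement concerns its selective control.

## II. Description of the Register

When the electron is in state $s=\pm$, a nucleus with hyperfine vector $\mathbf A=(A_{zx},0,A_{zz})$ precesses with frequency $\omega_s$ about the unit vector $\mathbf n_s$, where

$$\omega_s\mathbf n_s=\omega_L\hat{\mathbf z}+s\mathbf A/2 .$$

We call $\omega_\pm$ its *lines* and write $\bar\omega=(\omega_++\omega_-)/2$. The angle $\theta$ between the two axes obeys $\sin\theta=\omega_L|A_{zx}|/(\omega_+\omega_-)$. Symbols without an index refer to the target, and an index $j$ marks a spectator. We neglect internuclear couplings.

A sequence consists of $N$ instantaneous electron $\pi$ pulses within a time $T$. It is *balanced* if the electron spends equal times in both states, so that static detunings are refocused. For initial electron state $s$, each nucleus undergoes a rotation $U_s\in\mathrm{SU}(2)$. We define

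$$M=\tfrac12\operatorname{tr}(U_-^\dagger U_+).$$

The value $M=0$ gives a CNOT up to single-spin rotations, and $M_j=1$ means that spectator $j$ is decoupled. Up to known single-spin rotations, the process fidelity of the whole register with a CNOT on the target is

$$\mathcal F=\frac{1+\sqrt{1-M^2}}{2}\prod_j\frac{1+M_j}{2}. \tag{1}$$

## III. Selective Control of Distant Nuclear Spins

A sequence must be balanced as a whole, but its parts need not be. We take a block with an even number of pulses, called a *leg*, and apply

$$\text{leg}\;-\;\pi\;-\;\text{leg}.$$

This is balanced for any leg. Let $P=p_0-i\mathbf p\cdot\boldsymbol\sigma$ and $Q=q_0-i\mathbf q\cdot\boldsymbol\sigma$ be the nuclear propagators of a leg that starts in $+$ and $-$, respectively. Then, exactly,

$$M=1-2|\mathbf p\times\mathbf q|^2 . \tag{2}$$

This is the two-pulse echo modulation formula [10], with composite rotations in place of free precession. Phase shifts of off-resonant nuclei change only the longitudinal components of $\mathbf p$ and $\mathbf q$, so they need no separate compensation.

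We choose a leg in which the electron makes short excursions from its initial state. Each excursion rotates the nuclei slightly, as in a DANTE train [11], and these rotations add up only for the line $\omega_+$. The density of excursions follows a hyperbolic secant.

Let $K$ be the integer nearest to $\pi/(2\theta)$, and choose a width $\tau>0$ and a cutoff $L>0$. For $k=1,\dots,K$, take

$$\tau\ln\tan\frac{\pi(2k-1)}{4K},$$

clip it to $[-L\tau,L\tau]$, and round it to the nearest multiple of $2\pi/\omega_+$. Call the result $y_k$. The leg is

$$a_1-\pi-b-\pi-a_2-\pi-b-\pi-\cdots-a_K-\pi-b-\pi-w, \tag{3}$$

with delays

$$b=\frac{\pi}{\omega_-},\qquad a_1=\frac{\pi}{\omega_+},\qquad a_k=\frac{\pi}{\omega_+}+y_k-y_{k-1},$$

and a final adjustable delay $w\in[0,2\pi/\omega_-]$.

**Result 1 (selective gate).** *Suppose that $\theta>0$, that all hyperfine vectors have length at most $A_{\max}=\mu\omega_L$ with $\mu\le1/4$, and that every other line in the register, including $\omega_-$, lies at least $\Delta$ from $\omega_+$. Define*

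$$\eta=\operatorname{sech}\frac{\pi\Delta\tau}{2}+A_{\max}\tau\Big(\frac LK+\frac4\pi e^{-L}\Big)+4K\mu^2 . \tag{4}$$

*If $\eta\le1/10$, there is a $w$ for which*

$$M=0,\qquad 1-M_j\le27\,\eta^2\,(\theta_j/\theta)^2\quad\text{for all }j, \tag{5}$$

$$N=4K+1,\qquad T\le4L\tau+2\pi(K+2)\big(\omega_+^{-1}+\omega_-^{-1}\big). \tag{6}$$

The timing requires no knowledge of individual spectators. The bound is proportional to $\theta_j^2$, so it can also be summed over a dipolar bath.

To see the scaling, fix the couplings and raise the field. The lines approach $\omega_L\pm A_{zz}^j/2$, so any

$$0<\Delta<\min\Big\{|A_{zz}|,\ \tfrac12\min_j\big||A_{zz}^j|-|A_{zz}|\big|\Big\}$$

is eventually admissible. This separation is of first order in the couplings. Given $\epsilon\le1/10$, set

$$\tau=\frac{2}{\pi\Delta}\ln\frac6\epsilon,\qquad L=\ln\frac{4A_{\max}\tau}{\epsilon}.$$

The sech and $e^{-L}$ terms in Eq. (4) are then at most $\epsilon/3$ each, and the other two are $O(1/\omega_L)$. At sufficiently high field we thus have $\eta\le\epsilon$ and

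$$T\le\frac{2\pi^2}{|A_{zx}|}+\frac{8}{\pi\Delta}\,\ln\frac6\epsilon\,\ln\frac{4A_{\max}\tau}{\epsilon}+O(1/\omega_L). \tag{7}$$

**Result 2 (lower bounds).** *Every balanced sequence with $M=0$ satisfies*

$$N+1\ge\frac{\pi}{2\theta},\qquad T\ge\frac{\pi}{|A_{zx}|}.$$

*If it also leaves $|M_j|\ge1/\sqrt2$ for a spectator with the same $A_{zx}$ and with $A_{zz}$ shifted by $2\Delta$, then $T\ge\pi/(4\Delta)$.*

The pulse number in Eq. (6) is therefore asymptotically within a factor of four of the minimum. In the worst case over registers, both terms in Eq. (7) are necessary up to constant and logarithmic factors.

**Result 3 (equal spacing fails).** *Fix the target and let $\omega_L\to\infty$. At each field take any train with CPMG or XY8 timing, even $N$ and $M=0$. If $T=o(\omega_L/A_{zx}^2)$, there are couplings $A'_{zz}=0$ and $|A'_{zx}|\le(1+o(1))|A_{zx}|$ for which a spectator has $M'\to0$.*

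An equally spaced gate that is faster than the second-order time scale thus becomes maximally entangling for some spectator in this class. For $A_{zz}\neq0$, sequence (3) protects the entire class in bounded time.

## IV. A Thirteen-Pulse Gate for the GeV Register

The constants in Result 1 are conservative, and its hypotheses exclude the register of Ref. [4], which contains a strongly coupled nucleus at only 97 mT. Equation (2) holds at any coupling strength, however, and yields a short gate for that register.

The target is $^{13}\mathrm C_\mathrm B$. We take the measured lines of Ref. [4] as exact and use its fitted $A_{zx}/2\pi=128$ kHz, which gives $\sin\theta\approx0.124$. The fitted $A_{zz}/2\pi=39$ kHz quoted there does not reproduce the measured 57 kHz splitting, and we do not use it.

Let $u=1/(2479.38\ \mathrm{kHz})=403.33$ ns be the period of the upper line of the strongly coupled $^{13}\mathrm C_\mathrm A$. We choose the leg

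$$t-\pi-t-\pi-t-\pi-W-\pi-t-\pi-t-\pi-t,\qquad t=6u,\quad W=53u. \tag{8}$$

The full gate has $N=13$ and $T=178u=71.8$ µs.

Every delay is a multiple of $u$, which decouples $^{13}\mathrm C_\mathrm A$ exactly. The spacing $t$ is close to 2.5 Larmor periods, so each group of pulses rotates all weakly coupled nuclei. During $W$, both target lines gain a phase of about $\pm\pi$ relative to the Larmor frequency. The groups therefore add for the target and cancel for nuclei with a small splitting, as in jump-and-return solvent suppression [12].

**Table I.** Equation (2) for sequence (8), evaluated by hand as described in Methods. The angle $\theta$ of $^{13}\mathrm C_\mathrm C$ was not determined in Ref. [4], so we assign it the target's value. The hypothetical "twin" has the target's $\theta$ and $\bar\omega$, and hence the same DD resonances.

| Nucleus | Lines $+,-$ (kHz) | $\mathbf p$ | $\mathbf q$ | Outcome |
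|---|---|---|---|---|
| $^{13}\mathrm C_\mathrm A$ | 2479.38, 499.13 | along $\mathbf n_-$ | along $\mathbf n_-$ | $M_j=1$ |
| $^{13}\mathrm C_\mathrm B$ | 1058.62, 1001.65 | (0.936, −0.351) | (−0.877, −0.461) | $M=-0.093$ |
| $^{13}\mathrm C_\mathrm C$ | 1032.17, 1025.39 | (0.3697, −0.1087) | (0.0612, −0.0353) | $1-M_j=8\times10^{-5}$ |
| twin | 1030.135, 1030.135 | (0.0724, 0.0069) | (0.0727, 0.0021) | $1-M_j=2\times10^{-7}$ |

For the three identified nuclei, Eq. (1) gives $\mathcal F=99.8\%$. This figure excludes pulse errors, decoherence and the unresolved bath. Result 2 requires at least 12 pulses for $M=0$.

The gate of Ref. [4] used a spacing of 108.29 µs for about 1.8 ms, which corresponds to 16 pulses. Sequence (8) is about 25 times shorter and has fewer pulses. In the slow Ornstein–Uhlenbeck noise model fitted to this center [13], its dephasing exponent is about 185 times smaller (see Methods).

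## V. Single-Shot Readout on a Distant Nuclear Spin

An XY8 gate measures a transverse nuclear component, which is not conserved while the electron is read out and reset. Sequence (3) can instead measure the nuclear population. This permits repetitive readout [14].

Label the electron's resting state $-$. Under the hypotheses of Result 1, a suitable $w$ gives

$$\big\|U_\pm-R_\pi\,e^{\pm i\pi\,\mathbf n_-\cdot\boldsymbol\sigma/4}\big\|\le2\eta, \tag{9}$$

where $R_\pi$ is a $\pi$ rotation about an axis perpendicular to $\mathbf n_-$. Placed between two electron $\pi/2$ pulses, this gate copies the nuclear eigenvalue to the electron and inverts the nucleus deterministically. Spectators and electron dephasing commute with the gate and add no back action on the target.

Assume that the nucleus dephases between cycles and that optical readout and reset flip it with probability at most $\beta$. Assume also that each cycle reports the current state wrongly with probability at most $\epsilon_c<1/2$, whatever happened before. A majority vote over an odd number $m$ of cycles, corrected for the known inversions, then achieves

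$$1-\mathcal F_{\rm SSR}\le m\big(2\eta+\sqrt\beta\big)^2+\big[4\epsilon_c(1-\epsilon_c)\big]^{m/2}. \tag{10}$$

Gate back action limited the nuclear readout in Ref. [4] to two repetitions. Here it can be made arbitrarily small at high field. The remaining parameter $\beta$ depends on the excited-state hyperfine coupling and must be measured.

## VI. Conclusion and Outlook

Second-order selectivity is not intrinsic to microwave control of a spin-1/2 register. An unbalanced leg inside an echo addresses a single nuclear line, at nearly optimal cost in time and pulses. For an existing GeV register, the same principle predicts a 25-fold shorter gate.

The main open issue is the pulses themselves. Their finite duration matters in the presence of a strongly coupled nucleus, and XY8 error compensation does not automatically carry over to unequal spacings. Closely spaced pulses also concentrate the heat load. Sequence (8) offers a direct experimental test of these effects.

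## VII. Methods

### A. Hamiltonian and Echo Formula

Between pulses, the secular Hamiltonian in the electron's rotating frame is

$$H=\delta(t)S_z+\sum_i\big(\omega_LI_z^i+S_z\,\mathbf A^i\cdot\mathbf I^i\big),$$

where $\delta(t)$ is the electron detuning and the sum includes the target. Free nuclear evolution is $R_s(t)=\exp(-i\omega_st\,\mathbf n_s\cdot\boldsymbol\sigma/2)$. We write $X(\phi)=e^{-i\phi\sigma_x/2}$, and likewise $Y$ and $Z$.

We identify SU(2) with the unit sphere in $\mathbb R^4$. Its geodesic distance is invariant under left and right multiplication, and it bounds the operator-norm distance. The distance between $U_+$ and $U_-$ is $\Theta=\arccos M$.

For each nucleus we can write $U_\pm=V e^{\mp i\Theta\,\mathbf m\cdot\boldsymbol\sigma/2}$ with a rotation $V$ and a unit vector $\mathbf m$. The ideal gate has $\Theta=\pi/2$ and $\Theta_j=0$. Its normalized trace overlap with the actual gate is $\cos[(\Theta-\pi/2)/2]\prod_j\cos(\Theta_j/2)$, and squaring gives Eq. (1).

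For the echo, $U_+=QP$ and $U_-=PQ$, so $U_+-U_-=2i(\mathbf p\times\mathbf q)\cdot\boldsymbol\sigma$. The squared length of this four-vector is $2-2M$, which proves Eq. (2).

Let $p_\perp$ be the length of the part of $\mathbf p$ perpendicular to $\mathbf n_+$, and define $q_\perp$ in the same way relative to $\mathbf n_-$. Then

$$|\mathbf p\times\mathbf q|\le p_\perp+|\mathbf n_+\times\mathbf q|\le p_\perp+q_\perp+\sin\theta. \tag{11}$$

### B. Off-Resonant Response of a Leg

For $\mu\le1/4$, every nucleus satisfies

$$|\omega_s-\omega_L|\le\frac{A_{\max}}2,\qquad \theta\le2\arcsin\frac\mu2\le1.003\,\mu,\qquad 0\le\bar\omega-\omega_L\le\frac{\mu^2\omega_L}{8}.$$

The last statement follows from the triangle inequality and $\omega_+^2+\omega_-^2=2\omega_L^2+|\mathbf A|^2/2$. The definition of $K$ then gives $K\theta\le1.7$ and $K\mu\ge1.44$.

Consider any line $\omega'_s$ other than the target's $\omega_+$, with primes marking its nucleus. Its detuning $\Omega=\omega'_s-\omega_+$ obeys $\Delta\le|\Omega|\le A_{\max}$. Let $\ell$ be the modulus of the off-diagonal element, in the eigenbasis of $\mathbf n'_s\cdot\boldsymbol\sigma$, of the leg that starts in $s$. Thus $\ell$ is $p_\perp$ or $q_\perp$ for that nucleus. We prove

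$$\ell\le K\theta'\eta. \tag{12}$$

*Step 1: exact reduction to kicks.* Choose coordinates with $\mathbf n'_s=\hat{\mathbf z}$ and $\mathbf n'_{-s}=(\sin\theta',0,\cos\theta')$, and put $v=\omega'_{-s}b/2$. Comparing matrix elements gives $R_{-s}(b)=Z(\tilde v)X(\kappa)Z(\tilde v)$, where

$$\sin\frac\kappa2=\sin\theta'\sin v,\qquad e^{i\tilde v}\cos\frac\kappa2=e^{iv}\cos^2\frac{\theta'}2+e^{-iv}\sin^2\frac{\theta'}2 .$$

We may take $|\kappa|\le2\theta'$ and $|\tilde v-v|\le\arcsin\tan^2(\theta'/2)$. Up to outer $Z$ rotations, which do not affect $\ell$, the leg equals

$$X(\kappa)Z(\chi_K)X(\kappa)\cdots Z(\chi_2)X(\kappa),\qquad\chi_k=\omega'_sa_k+2\tilde v. \tag{13}$$

By construction, $\omega_+a_k+\omega_-b\in2\pi\mathbb Z$. Subtracting this and using $\omega'_{-s}-\omega_-=2(\bar\omega'-\bar\omega)-\Omega$, we find, modulo $2\pi$,

$$\chi_k\equiv\Omega(y_k-y_{k-1})+\zeta,$$

$$\zeta=2(\bar\omega'-\bar\omega)b+2(\tilde v-v)+\pi\Omega\big(\omega_+^{-1}-\omega_-^{-1}\big).$$

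Since $\omega_\pm\ge7\omega_L/8$, the three terms are bounded by $0.90\mu^2$, $0.51\mu^2$ and $4.11\mu^2$. Hence $|\zeta|\le5.6\mu^2$.

*Step 2: removal of $\zeta$.* Moving the factors $Z(\zeta)$ symmetrically to the two ends turns the axis of kick $k$ through an angle of size $|k-(K+1)/2|\,|\zeta|$. Turning an axis through $\phi$ changes the kick by at most $\theta'|\phi|$ in norm. Because $\sum_k|k-(K+1)/2|\le K^2/4$, setting $\zeta=0$ changes $\ell$ by at most $K\theta'\cdot1.4K\mu^2$.

*Step 3: comparison with a solvable pulse.* With $\zeta=0$, the product (13) is generated, up to a sign and outer $Z$ rotations, by

$$h(y)=\frac\Omega2\sigma_z+\frac{K\kappa}{2}\frac{dC}{dy}\sigma_x .$$

Here $C=C_1$ is the distribution function with a step $1/K$ at each $y_k$. We compare it with $C_2(y)=(2/\pi)\arctan e^{y/\tau}$, whose derivative is $\operatorname{sech}(y/\tau)/(\pi\tau)$. For $C_2$, the exact Rosen–Zener solution [15] gives the transition amplitude between $y=-\infty$ and $y=+\infty$ as

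$$\ell_2=\Big|\sin\frac{K\kappa}{2}\Big|\operatorname{sech}\frac{\pi\Omega\tau}{2}\le K\theta'\operatorname{sech}\frac{\pi\Delta\tau}{2}.$$

In the frame that rotates with the drive, the Hamiltonians are $\frac\Omega2X(-K\kappa C_i)\,\sigma_z\,X(K\kappa C_i)$. They differ in norm by at most $K\theta'|\Omega|\,|C_1-C_2|$, and the two frames coincide as $y\to\pm\infty$. Duhamel's formula therefore bounds the difference between the two amplitudes by $K\theta'|\Omega|\int|C_1-C_2|\,dy$.

Before clipping and rounding, $y_k$ is the $(k-\frac12)/K$ quantile of $C_2$. After clipping, $|C_1-C_2|$ is therefore at most $1/(2K)$ for $|y|<L\tau$, and at most $(2/\pi)e^{-|y|/\tau}$ outside this interval. Rounding moves each step by at most $\pi/\omega_+$. Thus

$$\int|C_1-C_2|\,dy\le\frac{L\tau}{K}+\frac4\pi\tau e^{-L}+\frac\pi{\omega_+}.$$

Finally, $\pi|\Omega|/\omega_+\le3.6\mu\le2.5K\mu^2$. Adding the contributions of Steps 2 and 3 proves Eq. (12).

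### C. Gate and Readout Bounds

*Spectators.* Equation (4) implies $\eta\ge4(K\mu)^2/K\ge8/K$. For any $w$, Eqs. (11) and (12) then give

$$|\mathbf p\times\mathbf q|_j\le\theta_j+2K\theta_j\eta\le2.125\times1.7\,\eta\,\theta_j/\theta .$$

Inserting this in Eq. (2) yields the inequality in Eq. (5).

*Target.* For the line $\omega_+$ we have $v=\tilde v=\pi/2$, $\kappa=2\theta$ and $\chi_k\in2\pi\mathbb Z$. So $P=\pm X(2K\theta)$ up to outer $Z$ rotations. Since $|K\theta-\pi/2|\le\theta/2$, $P$ lies within distance $\theta/2$ of a $\pi$ rotation about an axis perpendicular to $\mathbf n_+$. It therefore lies within $3\theta/2$ of a $\pi$ rotation $R_\pi$ about an axis perpendicular to $\mathbf n_-$. From $\eta\ge4K\mu^2\ge5.76\mu$ we obtain $3\theta/2\le0.27\eta$.

For the line $\omega_-$, Eq. (12) gives $q_\perp\le1.7\eta\le0.17$. The diagonal elements of $Q$ are $\sqrt{1-q_\perp^2}\,e^{\mp i\gamma}$, where $\gamma=\gamma_0+\omega_-w/2$ covers an interval of length $\pi$ as $w$ varies. Two cases occur within this interval.

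- If $\gamma\in\pi\mathbb Z$, then $|\mathbf q|=q_\perp\le0.17$, so $M>0$.
- If $\gamma\in\pi/2+\pi\mathbb Z$, then $|\mathbf q|=1$, $|\mathbf p|^2>0.99$ and $|\mathbf p\cdot\mathbf q|\le3\theta/2+q_\perp<0.2$. Hence $|\mathbf p\times\mathbf q|^2>0.95$, so $M<0$.

By continuity, $M=0$ for some $w$. Summing the delays, with $y_K-y_1\le2L\tau+2\pi/\omega_+$, gives Eq. (6). This proves Result 1.

*Readout.* Choose instead $\gamma\in\pi/4+\pi\mathbb Z$. Then $Q$ lies within $\arcsin q_\perp\le1.71\eta$ of $\pm e^{-i\pi\mathbf n_-\cdot\boldsymbol\sigma/4}$, and the sign can be absorbed into $R_\pi$. Since $R_\pi$ anticommutes with $\mathbf n_-\cdot\boldsymbol\sigma$ and $0.27+1.71<2$, Eq. (9) follows.

By the triangle inequality for amplitudes, one cycle leaves the nucleus in the wrong state with probability at most $(2\eta+\sqrt\beta)^2$. A union bound gives the first term of Eq. (10). The number of wrong reports is stochastically dominated by a binomial variable with parameters $m$ and $\epsilon_c$. The Chernoff bound for that variable gives the second term.

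### D. Lower Bounds

With $z$ along the bisector of $\mathbf n_\pm$, we have $R_s(t)=Y(s\theta/2)Z(\omega_st)Y(-s\theta/2)$. Each $U_s$ is thus a product of $Z$ rotations and of $Y$ rotations whose absolute angles sum to $(N+1)\theta$. Deleting the $Y$ rotations moves $U_s$ by at most $(N+1)\theta/2$. For a balanced sequence, what remains is $Z(\bar\omega T)$ for both $s$. Hence $\pi/2=\Theta\le(N+1)\theta$.

Changing $\mathbf A$ to $\mathbf A'$ changes each nuclear Hamiltonian by $|\mathbf A-\mathbf A'|/4$ in norm. This moves each $U_s$ by at most $|\mathbf A-\mathbf A'|T/4$, so

$$|\Theta-\Theta'|\le|\mathbf A-\mathbf A'|\,T/2 .$$

For $\mathbf A'=(0,0,A_{zz})$, a balanced sequence has $\Theta'=0$, which gives $T\ge\pi/|A_{zx}|$. For the spectator in Result 2, $|\Theta-\Theta'|\ge\pi/4$ and $|\mathbf A-\mathbf A'|=2\Delta$, which gives $T\ge\pi/(4\Delta)$.

### E. Equally Spaced Trains

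For spacing $\tau_{\rm DD}=T/N$ and even $N$, put $\alpha_\pm=\omega_\pm\tau_{\rm DD}/2$. The exact DD signal is [1,2]

$$\frac{1-M}{2}=\sin^2\theta\,\sin^2\frac{\alpha_+}{2}\,\sin^2\frac{\alpha_-}{2}\,\frac{\sin^2(N\lambda/2)}{\cos^2(\lambda/2)},$$

where $\cos\lambda=\cos\alpha_+\cos\alpha_--\cos\theta\sin\alpha_+\sin\alpha_-$. Define

$$x_1=\cos\frac\theta2\cos\frac{\bar\omega\tau_{\rm DD}}2,\qquad x_2=\sin\frac\theta2\cos\frac{\alpha_+-\alpha_-}{2},\qquad r^2=x_1^2+x_2^2 .$$

Then $\cos^2(\lambda/2)=r^2$, and

$$\sqrt{\frac{1-M}{2}}=\Big|x_2\cos\frac\theta2-x_1\sin\frac\theta2\Big|\,\frac{|\sin(N\arcsin r)|}{r}=|f|+O(\theta),$$

with $f=(x_2/r)\sin(N\arcsin r)$.

If $M=0$, then $r=O(|x_2|)=O(\theta)$. At high field this forces $\bar\omega\tau_{\rm DD}\ge1$, so $N\le\bar\omega T$.

Now take a spectator with $A'_{zz}=0$ and $\sin(\theta'/2)=|x_2|$. It has $x_2'=|x_2|$ and

$$|A'_{zx}|=2\omega_L\tan(\theta'/2)\le(1+o(1))|A_{zx}|.$$

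Moreover,

$$N|x_1'-x_1|\le O(N\theta^3)+|\bar\omega'-\bar\omega|\,T/2=O(T/\omega_L)\to0 .$$

The function $f$ is a component of the $N$th power of the unitary $\sqrt{1-r^2}-i(x_1\sigma_x+x_2\sigma_y)$. It is therefore $O(N)$-Lipschitz for $r\le1/2$. Hence $|f'|-|f|\to0$ and $M'\to0$, which proves Result 3.

### F. Evaluation of the Thirteen-Pulse Gate

For $^{13}\mathrm C_\mathrm A$, $R_+(ku)=(-1)^k$. Both branches spend $89u$ in each electron state, so $U_+=U_-=-R_-(89u)$.

For the other nuclei, the leg (8) is a palindrome and can be built outward from its center. Define the unit vector $\mathbf e_s\perp\mathbf n_s$ by $\mathbf n_{-s}=\mathbf n_s\cos\theta+\mathbf e_s\sin\theta$. Represent $c-i(x_n\mathbf n_s+x_e\mathbf e_s)\cdot\boldsymbol\sigma$ by $(c,x_n,x_e)$. Two exact rules suffice:

1. Passing from frame $s$ to frame $-s$ maps $(x_n,x_e)$ to $(x_n\cos\theta+x_e\sin\theta,\ x_n\sin\theta-x_e\cos\theta)$.
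2. Multiplying by $R_s(t)$ on both sides multiplies $c+ix_n$ by $e^{i\omega_st}$ and leaves $x_e$ unchanged.

For $P$, start from $(\cos\frac{\omega_-W}2,\sin\frac{\omega_-W}2,0)$ in frame $-$ and apply rule 1 followed by rule 2, three times. For $Q$, exchange $+$ and $-$.

For the target, $\omega_+t\equiv202.254^\circ$, $\omega_-t\equiv152.623^\circ$, $\omega_+W/2\equiv113.290^\circ$ and $\omega_-W/2\equiv254.085^\circ$. The iterates are:

| Step | $P$ | $Q$ |
|---|---|---|
| 0 | (−0.2742, −0.9617, 0) | (−0.3954, 0.9185, 0) |
| 1 | (−0.1076, 0.9870, −0.1192) | (−0.0680, −0.9912, 0.1139) |
| 2 | (−0.3480, −0.9061, 0.2407) | (−0.3042, 0.9229, −0.2359) |
| 3 | (−0.0071, 0.9363, −0.3512) | (−0.1376, −0.9271, 0.3485) |

One more use of rule 1 brings $Q$ into frame $+$, in which Table I lists $(x_n,x_e)$. This gives $|\mathbf p\times\mathbf q|=0.739$ and $M=-0.093$. The remaining rows follow in the same way.

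For the noise comparison, let $\langle\delta(t)\delta(t')\rangle=\sigma^2e^{-|t-t'|/\tau_c}$, with $\tau_c\approx15$ s [13]. Let $F(t)=\int_0^ts(t')\,dt'$, where $s(t)$ is the electron's sign. For a balanced sequence with $T\ll\tau_c$, expanding the exponential and integrating by parts gives the leading dephasing exponent $(\sigma^2/\tau_c)\int_0^TF^2dt$.

In the first leg of sequence (8), $F/u$ passes linearly through $0,6,0,6,-47,-41,-47,-41$. The second leg retraces these values. Therefore

$$\int F^2dt=1.40\times10^5\,u^3=9.16\times10^3\ \mu\mathrm s^3 .$$

For 16 pulses spaced by 108.29 µs, the integral is $16\tau_{\rm DD}^3/12=1.69\times10^6\ \mu\mathrm s^3$, about 185 times larger.

## References

[1] T. H. Taminiau *et al.*, Phys. Rev. Lett. **109**, 137602 (2012).

[2] M. Zahedian, V. Vorobyov, and J. Wrachtrup, arXiv:2402.08107.

[3] H. K. C. Beukers *et al.*, arXiv:2409.08977.

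[4] P. Gundlapalli *et al.*, arXiv:2510.09164.

[5] N. Khaneja, Phys. Rev. A **76**, 032326 (2007); J. S. Hodges *et al.*, arXiv:0707.2956.

[6] N. Zhao, J. Wrachtrup, and R.-B. Liu, arXiv:1402.2345; J. Casanova *et al.*, arXiv:1506.03766; W. Dong, F. A. Calderon-Vargas, and S. E. Economou, arXiv:2002.01480.

[7] J. F. Haase, Z.-Y. Wang, J. Casanova, and M. B. Plenio, Phys. Rev. Lett. **121**, 050402 (2018).

[8] S. S. Hegde, J. Zhang, and D. Suter, arXiv:1905.01649; D. Herb *et al.*, arXiv:2610.21987.

[9] J. Frey *et al.*, arXiv:2604.11340; J. Frey, F. K. Wilhelm, and M. M. Müller, arXiv:2607.07549.

[10] L. G. Rowan, E. L. Hahn, and W. B. Mims, Phys. Rev. **137**, A61 (1965).

[11] G. A. Morris and R. Freeman, J. Magn. Reson. **29**, 433 (1978).

[12] P. Plateau and M. Guéron, J. Am. Chem. Soc. **104**, 7310 (1982).

[13] K. Senkalla *et al.*, Phys. Rev. Lett. **132**, 026901 (2024).

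[14] L. Jiang *et al.*, Science **326**, 267 (2009); P. Neumann *et al.*, Science **329**, 542 (2010).

[15] N. Rosen and C. Zener, Phys. Rev. **40**, 502 (1932).
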